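\documentclass{article}
\usepackage{latexsym}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\f}{f_{\infty}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\,{\rm d}}
\def\prfe{\hspace*{\fill} $\Box$\par\smallskip}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}

\title{A short proof of the Newtonian limit of the \\ relativistic Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calogero's theorem on the convergence of periodic solutions of the relativistic
Boltzmann equation to solutions of the hard sphere equation is given a short,
self-contained proof. The argument rests on the continuity of the equation with
respect to the inverse of the speed of light and on one application of
Gr\"onwall's inequality. The classical initial datum need not be differentiable,
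and the relativistic data may approach it arbitrarily slowly.
\end{abstract}

\section{Introduction}\label{intro}
This note gives a simple proof of the main theorem of \cite{Cal}, according to
which the relativistic Boltzmann equation reduces to the classical one when the
speed of light $c$ tends to infinity. The two equations are recalled first and the
result is stated afterwards.

For particles of unit rest mass, the relativistic distribution function
$f_c(t,x,p)$, with $x$ in the torus $\T^3$ and $p\in\R^3$, obeys
\begin{equation}\label{relbol}
\partial_t f_c+\widehat p\cdot\nabla_x f_c=Q_c(f_c,f_c),
\end{equation}
\begin{equation}\label{Q}
Q_c(f,f)=\int_{\R^3}\int_{S^2}\K_c(p,q,\omega)\,[f(p')f(q')-f(p)f(q)]\dd\omega\dd q.
\end{equation}
Here a particle of momentum $y$ has energy $\mathcal E_c(y)=cy_0$ and velocity
$\widehat y=cy/y_0$, where $y_0=\sqrt{c^2+|y|^2}$. In the representation of
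Glassey and Strauss \cite{GS1,GS2}, the outgoing momenta are
\begin{equation}\label{geom}
p'=p-a\omega,\quad q'=q+a\omega,\quad
a=\frac{2(p_0+q_0)p_0q_0\,c^{-1}\omega\cdot(\widehat p-\widehat q)}
{(p_0+q_0)^2-[\omega\cdot(p+q)]^2},
\end{equation}
the number $a$ being chosen so that the energy is conserved:
\begin{equation}\label{cons}
\mathcal E_c(p')+\mathcal E_c(q')=\mathcal E_c(p)+\mathcal E_c(q).
\end{equation}
For a constant differential cross section, normalized as in \cite{Cal}, the kernel is
\begin{equation}\label{kernel}
\K_c(p,q,\omega)=2(p_0q_0-p\cdot q+c^2)
\frac{(p_0+q_0)^2|\omega\cdot(\widehat p-\widehat q)|}
{[(p_0+q_0)^2-(\omega\cdot(p+q))^2]^2}.
\end{equation}
The limit equation is the Boltzmann equation for hard spheres,
\begin{equation}\label{clabol}
\partial_t\f+p\cdot\nabla_x\f=Q_\infty(\f,\f),
\end{equation}
where $Q_\infty$ is defined by (\ref{Q}) with
\begin{equation}\label{hard}
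\K_\infty=|\omega\cdot(p-q)|,\quad p'=p-a\omega,\quad q'=q+a\omega,\quad
a=\omega\cdot(p-q).
\end{equation}

Convergence is measured in the norm
\[
\|g\|_{0,1}=\int_{\R^3}|g(p)|_0\dd p,\qquad |g(p)|_0=\sup_{x\in\T^3}|g(x,p)|.
\]
The result reads as follows; the conditions which appear in it are listed below.

\begin{Theorem}\label{main}
Let $\f$ solve (\ref{clabol}) and satisfy (C1), (C2). Let $f_c$, $c>c_0$, solve
(\ref{relbol}) and satisfy (R1)--(R3). Put $T=\min(T_1,T_2)$. If the initial data
satisfy $\|f_c^{\rm in}-\f^{\rm in}\|_{0,1}\to0$ as $c\to+\infty$, then
\[
\lim_{c\to+\infty}\ \sup_{t\in[0,T]}\|f_c(t)-\f(t)\|_{0,1}=0.
\]
\end{Theorem}

Solutions are meant in the mild sense, see (\ref{mild}), and there is no loss in
taking $c_0\geq1$. The notation $g\lesssim h$ stands for $g\leq Ch$ with a
constant $C$ that does not depend on $c$ or on the arguments of $g$ and $h$.
The conditions are those of \cite{Cal}. For some $T_1,\alpha_0>0$, the classical
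solution satisfies
\begin{itemize}
\item[(C1)] $\f\in C([0,T_1]\times\T^3\times\R^3)$,
\item[(C2)] $|\f(t,x,p)|\lesssim\exp(-\alpha_0|p|^2)$.
\end{itemize}
For some times $T_c$ and some $\beta_0>0$ independent of $c$, the relativistic
solutions satisfy
\begin{itemize}
\item[(R1)] $f_c\in C([0,T_c]\times\T^3\times\R^3)$,
\item[(R2)] $|f_c(t,x,p)|\lesssim\exp[-\beta_0(\mathcal E_c(p)-c^2)]$,
\item[(R3)] $T_2:=\inf_{c>c_0}T_c>0$.
\end{itemize}
Such solutions are constructed in \cite{KS} and \cite[Section 3]{Cal}
respectively; these existence results are not used here.

Theorem \ref{main} contains Theorem 1 of \cite{Cal}, where it is assumed in
addition that $\f^{\rm in}\in C^1$, $|\nabla_p\f^{\rm in}|_0\in L^1(\R^3)$ and
$\|f_c^{\rm in}-\f^{\rm in}\|_{0,1}=O(c^{-1})$. The proof given there estimates
the difference between the two kernels and between the two collision laws,
propagates a modulus of continuity of $\f$ in $p$, and splits the difference of
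the collision terms into eight integrals and a tail. Strain \cite{St} obtained a
rate of convergence in the same norm for solutions on the whole space. Following
these two papers, Cao, Ouyang, Wang and Xiao \cite{COWX} treated solutions near
equilibrium on the torus for all times. Both \cite{St} and \cite{COWX} require the
translates of $\f^{\rm in}$ in $x$ and $p$ to depend in a Lipschitz way on the
shift. No rate is claimed in the present note.

The proof below follows the familiar principle that stability and consistency
imply convergence \cite{LR}. Thus $\f$ is viewed as an approximate solution of
(\ref{relbol}), as is also done in the $L^\infty$ theory of \cite{COWX}, where the
remainder is controlled by derivative estimates. The simplification comes from two
observations. First, in the mild form the remainder involves only the fixed
continuous function $\f$, so it tends to zero by dominated convergence. Second, if
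the momentum cut-off is kept fixed while $c\to+\infty$, a very crude bound on
$\K_c$ is enough for stability. The device of cutting off large momenta before
applying Gr\"onwall's inequality is taken from \cite{Cal}.

\section{Proof of the main theorem}
Let $c$ range over $[1,\infty]$, regarded as a compact interval by means of the
coordinate $1/c\in[0,1]$. Set
\[
\gamma_y=\sqrt{1+|y|^2/c^2},\qquad e_c(y)=\frac{|y|^2}{1+\gamma_y},\qquad
w_c(y)=\gamma_y^2\,(1+|y|).
\]
Then $e_c=\mathcal E_c-c^2$ for finite $c$ and $e_\infty(y)=|y|^2/2$. The function
$e_c$ is strictly convex, and its gradient is $\widehat y=y/\gamma_y$. The first
lemma contains all that is needed about collisions.

\begin{Lemma}\label{coll}
The following holds for $c\in[1,\infty]$.
\begin{itemize}
\item[(a)] $\widehat p$, $p'$, $q'$ and $\K_c$ are jointly continuous in
$(c,p,q,\omega)$, their values at $c=\infty$ being given by $\widehat p=p$ and
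(\ref{hard}).
\item[(b)] $\K_c(p,q,\omega)\leq w_c(p)w_c(q)$.
\item[(c)] For every $\omega\in S^2$ and every Borel function $\varphi\geq0$,
\[
\iint\K_c\,\varphi(p',q')\dd p\dd q=\iint\K_c\,\varphi(p,q)\dd p\dd q.
\]
\end{itemize}
\end{Lemma}
\noindent\textit{Proof:} Put
\[
\Gamma=\gamma_p+\gamma_q,\quad S=\Gamma^2-c^{-2}|p+q|^2,\quad
N=\Gamma^2-c^{-2}[\omega\cdot(p+q)]^2.
\]
Since $\gamma_p\gamma_q\geq1+c^{-2}|p||q|$, we have
$N\geq S=2(1+\gamma_p\gamma_q-c^{-2}p\cdot q)\geq4$. Substituting $y_0=c\gamma_y$
in (\ref{geom}) and (\ref{kernel}) gives
\[
a=\frac{2\Gamma\gamma_p\gamma_q}{N}\,\omega\cdot(\widehat p-\widehat q),\qquad
\K_c=\frac{S\,\Gamma^2}{N^2}\,|\omega\cdot(\widehat p-\widehat q)|.
\]
These expressions are continuous up to $c=\infty$, where $\gamma_p=\gamma_q=1$ and
$\Gamma^2=S=N=4$. This proves (a). The bound (b) follows from $S/N^2\leq1/4$,
$\Gamma\leq2\gamma_p\gamma_q$ and $|\widehat p-\widehat q|\leq(1+|p|)(1+|q|)$.

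Statement (c) is the usual pre-post collisional change of variables. It is a
consequence of the Jacobian computed in \cite{GS1}, but can also be seen directly.
By Fubini's theorem it suffices to prove it on each of the parallel lines
$r\mapsto(p-r\omega,q+r\omega)$. On such a line the energy
\[
H(r)=e_c(p-r\omega)+e_c(q+r\omega)
\]
is strictly convex and tends to $+\infty$ as $|r|\to\infty$, so it takes each value
$E>\min H$ at exactly two points $z_\pm(E)$ of the line. Along the line the total
momentum is constant, $\Gamma=2+H/c^2$, and $-H'$ is the $\omega$-component of the
difference of the velocities. Hence $\K_c=k(H)|H'|$ for some function $k$. The
collision map preserves the line and the energy, and $a\neq0$ wherever $H'\neq0$.
It therefore exchanges $z_+(E)$ and $z_-(E)$. With $E=H(r)$ as integration variable
on each side of the minimum, both line integrals become
\[
\int_{\min H}^\infty k(E)\,[\varphi(z_+(E))+\varphi(z_-(E))]\dd E,
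\]
and (c) follows.\prfe

Next we fix a common majorant for the solutions. Let
$\beta=\min(\beta_0,2\alpha_0)$ and $M_c=A\exp(-\beta e_c)$. Both $M_c$ and $w_c$
are non-increasing in $c$. Hence, by (C2) and (R2), a large $A$ independent of $c$
gives
\begin{equation}\label{major}
|f_c|\leq M_c,\qquad |\f|\leq M_\infty\leq M_c,\qquad w_cM_c\leq G:=w_1M_1.
\end{equation}
The function $G$ is bounded and integrable, because $e_1(y)=\sqrt{1+|y|^2}-1$.

For a function $g(t,x,p)$ define
\[
\Phi_c[g](t,x,p)=g(0,x-t\widehat p,p)
+\int_0^tQ_c(g,g)(s,x-(t-s)\widehat p,p)\dd s.
\]
The mild forms of (\ref{relbol}) and (\ref{clabol}) are
\begin{equation}\label{mild}
f_c=\Phi_c[f_c],\qquad \f=\Phi_\infty[\f].
\end{equation}
The second lemma says that $\f$ nearly solves the first of these equations.

\begin{Lemma}\label{consistency}
As $c\to+\infty$,
\[
\rho_c:=\int_{\R^3}\ \sup_{[0,T]\times\T^3}\big|\Phi_c[\f]-\f\big|\dd p\to0.
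\]
\end{Lemma}
\noindent\textit{Proof:} By lemma \ref{coll}(a), the integrand of $Q_c(\f,\f)$ is
continuous in all its variables, $c$ included. Conservation of energy gives
$M_c(p')M_c(q')=M_c(p)M_c(q)$, so by lemma \ref{coll}(b) and (\ref{major}) the
modulus of this integrand is at most $2G(p)G(q)$. It follows by dominated
convergence that $Q_c(\f,\f)$, and then $\Phi_c[\f]$, is continuous in $(c,t,x,p)$,
and that
\[
|\Phi_c[\f]-\f|\lesssim G(p).
\]
For fixed $p$, the function $\Phi_c[\f]-\f$ is uniformly continuous on the compact
set $[1,\infty]\times[0,T]\times\T^3$, and it vanishes at $c=\infty$ by
(\ref{mild}). Thus the integrand of $\rho_c$ tends to zero for every $p$, and
dominated convergence applies once more.\prfe

The last lemma compares two functions under the same collision operator.

\begin{Lemma}\label{stability}
Let $f,g\in C(\T^3\times\R^3)$ satisfy $|f|,|g|\leq M_c$. Then
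\[
\|Q_c(f,f)-Q_c(g,g)\|_{0,1}\leq D\int w_c(p)\,|f(p)-g(p)|_0\dd p,\qquad
D=16\pi\int G\dd p.
\]
\end{Lemma}
\noindent\textit{Proof:} With $h(p)=|f(p)-g(p)|_0$ we have
\[
|f(p)f(q)-g(p)g(q)|_0\leq\varphi(p,q):=h(p)M_c(q)+M_c(p)h(q).
\]
By parts (c) and (b) of lemma \ref{coll}, the norm to be estimated is at most
\begin{align*}
\iiint\K_c\,[\varphi(p',q')+\varphi(p,q)]\dd p\dd q\dd\omega
&=2\iiint\K_c\,\varphi(p,q)\dd p\dd q\dd\omega\\
&\leq16\pi\int w_cM_c\dd q\int w_ch\dd p,
\end{align*}
and $w_cM_c\leq G$.\prfe

We can now prove theorem \ref{main}. Let $u_c(t)=\|f_c(t)-\f(t)\|_{0,1}$, which is
continuous on $[0,T]$ by (\ref{major}). According to (\ref{mild}),
\[
f_c-\f=\big(\Phi_c[f_c]-\Phi_c[\f]\big)+\big(\Phi_c[\f]-\f\big).
\]
The two terms in the first bracket are evaluated along the same characteristics,
and $|\cdot|_0$ is invariant under translations in $x$. Lemma \ref{stability}
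therefore yields
\[
u_c(t)\leq u_c(0)+\rho_c+D\int_0^t\!\int w_c(p)\,|f_c(s,p)-\f(s,p)|_0\dd p\dd s.
\]
Fix $R>0$. Use $w_c\leq(1+R)(1+R^2/c^2)$ for $|p|\leq R$ and $|f_c-\f|_0\leq2M_c$
for $|p|>R$. Gr\"onwall's inequality then gives
\[
\sup_{[0,T]}u_c\leq\Big(u_c(0)+\rho_c+2DT\int_{|p|>R}w_cM_c\dd p\Big)\,
e^{DT(1+R)(1+R^2/c^2)}.
\]
Now let $c\to+\infty$. Then $u_c(0)\to0$ by assumption, $\rho_c\to0$ by lemma
\ref{consistency}, and $w_cM_c\to A(1+|p|)e^{-\beta|p|^2/2}$ with the majorant $G$.
Since $R<|p|$ in the domain of integration, we obtain
\[
\limsup_{c\to+\infty}\ \sup_{[0,T]}u_c\leq
2ADT\int_{|p|>R}(1+|p|)\,e^{DT(1+|p|)-\beta|p|^2/2}\dd p.
\]
The integrand is integrable on $\R^3$ and does not depend on $R$. Letting
$R\to+\infty$ proves the theorem.\prfe

\begin{Remark}
\textnormal{The order of the last two limits matters. For finite $c$ the majorant
$M_c$ decays only exponentially and cannot absorb the Gr\"onwall factor. At
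$c=\infty$ it is a Gaussian, while that factor is only exponential in $R$.}
\end{Remark}

\begin{Remark}
\textnormal{The two equations differ also in their characteristics,
$x-t\widehat p$ and $x-tp$. The resulting error is not displayed in the concluding
estimate of \cite[Section 2]{Cal}. Here it is part of $\rho_c$, and this is why no
regularity in $x$ beyond continuity is required.}
\end{Remark}

\end{document}
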